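# Strong laws for critical points of Gaussian random waves with Sobolev densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Romaniega found the asymptotics of the expected number of critical points of a planar random wave with regularity parameter $s$, and an almost sure law for $s>5$. We prove almost sure and $L^1$ laws for every real $s\ne5/2$. The limit is deterministic for $s\le3/2$, a positive local time for $3/2<s<5/2$, and a random count for $s>5/2$. At $s=5/2$ the number of critical points in a disk of radius $R$ is typically of order $R$, although its mean is of order $R\sqrt{\log R}$.

## 1. Introduction

Let $\xi_l,\eta_l$ $(l\ge1)$ be independent standard normal variables, and put $g_l(\theta)=\xi_l\cos l\theta+\eta_l\sin l\theta$ for $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$. For $s\in\mathbb R$ define, in polar coordinates,
$$u(r,\theta)=\sum_{l\ge1}l^{-s}J_l(r)g_l(\theta),\qquad F(\theta)=\sum_{l\ge1}i^ll^{-s}g_l(\theta).$$
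Then $2u$ is the random solution of the Helmholtz equation studied in [1], and $F/\pi$ is its Fourier density. Let $N(R)$ be the number of critical points of $u$ in the disk of radius $R$. When $F\in C^1$, let $\mathcal N$ be the number of critical points of $|F|$.

### Previous results

The main theorem of Enciso, Peralta-Salas and Romaniega [1] gives, with explicit positive constants,
$$\mathbb EN(R)\sim\begin{cases}\kappa(s)R^2&s<3/2,\\ \pi^{-1}R^2/\sqrt{\log R}&s=3/2,\\ \kappa(s)R^{7/2-s}&3/2<s<5/2,\\ \tilde\kappa R\sqrt{\log R}&s=5/2,\\ \kappa(s)R&s>5/2.\end{cases}\tag{1.1}$$
They also prove that $N(R)\sim\mathcal NR/\pi$ almost surely when $s>5$. To my knowledge these are the best results for this model.

Laws of large numbers for critical points are known for stationary ergodic fields, and for fields with a stationary scaling limit and fast enough decay of correlations; see [4, 5]. Our field is stationary only for $s=0$, after adding a mode $l=0$. For $s>1/2$ its correlations do not decay.

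### The new result

**Theorem 1.** *The limits as $R\to\infty$ in (a)–(c) hold almost surely and in $L^1$.*

**(a)** *If $s<3/2$, then $N(R)/R^2\to\kappa(s)$. If $s=3/2$, then $N(R)\sqrt{\log R}/R^2\to1/\pi$.*

**(b)** *If $3/2<s<5/2$, the local time*
$$\ell=\lim_{\epsilon\to0}\frac1{2\epsilon}\operatorname{Leb}\{\theta\in\mathbb T:\ -\epsilon<|F|'(\theta)<\epsilon\}$$
*exists in $L^2$, is almost surely positive, and is not constant. Moreover,*
$$\frac{N(R)}{R^{7/2-s}}\to\frac{\ell}{\pi(\frac72-s)}\left(\frac{\Gamma(\frac52-s)}{2\sqrt\pi\,\Gamma(3-s)}\right)^{1/2}.$$

**(c)** *If $s>5/2$, then $N(R)/R\to\mathcal N/\pi$, which is not constant. In fact $N(R)=\mathcal NR/\pi+O(1)$ almost surely.*

**(d)** *If $s=5/2$, there are events $\Omega_A$ with $\mathbb P(\Omega_A)\to1$ as $A\to\infty$ such that*
$$\mathbb E[N(R);\Omega_A]\le C_AR\qquad(R\ge1).$$
*Hence $N(R)/R$ is tight and $N(R)/\mathbb EN(R)\to0$ in probability. Almost surely, $1/\pi\le\liminf N(R)/R<\infty$.*

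Parts (a)–(c) strengthen (1.1) for every $s\neq5/2$. Part (d) shows that the same strengthening is false at $s=5/2$. In particular, $N(R)/\mathbb EN(R)$ converges in probability for every real $s$, and the limit equals $1$ exactly when $s\le3/2$. We do not decide whether $N(R)/R$ has a limit law at $s=5/2$.

### Method

For $s<5/2$ we show that $N(R)$ is close to its conditional expectation given a few low modes (§3), and then evaluate that expectation (§§4–5). Lemma 4 uses the Gaussian rotation argument of Maurey and Pisier [6]. That zeros of a smoothed rough process approximate a local time is an idea of Wschebor [7]. Part (c) follows the strategy of [1] with a sharper far-field estimate. Part (d) adapts the truncated first moment method for critical branching random walks; see [8].

## 2. Preliminaries

For a set $S$ of modes, $u^S$ and $F^S$ denote the partial sums over $l\in S$, and $\mathcal F_S=\sigma(\xi_l,\eta_l:l\in S)$. The letter $L$ denotes one of $2,4,8,\dots$, or $0$ where stated. We write $\mathcal F_L=\mathcal F_{[1,L]}$ and $F_L=F^{\le L}$. Constants may depend on $s$, and $\lesssim_\omega$ allows an almost surely finite random constant. The density of $Y$ is $p_Y$.

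Put $\lambda=\sqrt{\pi r/2}$ and $\gamma_l(r)=\cos(r-\pi/4-l\pi/2)$. For $s>1/2$ define the far field
$$W(r,\theta)=\sum_{l\ge1}l^{-s}\gamma_l(r)g_l(\theta),\qquad\text{so that}\qquad W+iW_r=e^{-i(r-\pi/4)}F.\tag{2.1}$$
Its finite partial sums make sense for every $s$.

### Gaussian facts

**(G1) Parity.** The law of $u$ is rotation invariant. For fixed $\theta$, the variables $g_l(\theta)$ and $g_l'(\theta)/l$ are independent standard normals. So, on a fixed ray, derivatives of even order in $\theta$ are independent of those of odd order.

**(G2) Conditioning.** If $(X,Y)$ is centered Gaussian, then given $Y=0$ the vector $X$ is centered Gaussian with no larger covariance. If $Y=Y'+Y''$, where $Y''$ is a nondegenerate Gaussian vector independent of $(Y',\Psi)$, then
$$p_Y(0)\,\mathbb E[\Psi\mid Y=0]=\mathbb E[\Psi\,p_{Y''}(-Y')].$$

**(G3) Kac–Rice** ([3, §2] and [2, Theorem 6.4]). Let $V$ be a $C^1$ Gaussian vector field on a planar domain, not necessarily centered, with every $V(x)$ nondegenerate. Almost surely its zeros are nondegenerate, and for $\Psi=1$,
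$$\mathbb E\sum_{V(x)=0}\Psi(x)=\int p_{V(x)}(0)\,\mathbb E\big[\Psi(x)|\det DV(x)|\ \big|\ V(x)=0\big]\,dx.$$
For smooth $V$ this also holds with bounded continuous weights. Since both sides define measures, it then holds for every nonnegative Borel function $\Psi$ of $x$ and the Gaussian coefficients.

This applies to $\nabla u$: use the mode $l=1$ at the origin, and elsewhere the fact that $J_l(r),J_l'(r)>0$ for $l>r$. In particular $\mathbb EN(R)<\infty$.

**(G4) Continuity.** For a Gaussian vector $X\in\mathbb R^5$ let
$$\mathcal K(X)=p_{(X_1,X_2)}(0)\,\mathbb E\big[|X_3X_4-X_5^2|\ \big|\ X_1=X_2=0\big].$$
Suppose the means and covariances of $X$ and $X'$ are bounded by $T\ge1$ and differ by at most $\epsilon\le1$. Suppose also that the first two components of each have covariance at least $T^{-1}I$. Then
$$|\mathcal K(X)-\mathcal K(X')|\le CT^C\sqrt\epsilon.$$
This follows from the regression formulas and $\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}$.

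Let $K_L(r,\theta)$ be $\mathcal K(u_r,u_\theta,u_{rr},u_{\theta\theta},u_{r\theta})$ computed conditionally on $\mathcal F_L$, with $L=0$ allowed. By (G3), it is the conditional intensity of critical points with respect to $dr\,d\theta$.

**(G5) Salem–Zygmund** ([9, Ch. 6] and Borel–Cantelli). For each $k$,
$$\|\partial_\theta^kF^{(L,2L]}\|_\infty\lesssim_\omega L^{k+1/2-s}\sqrt{\log L}.$$
Thus $F\in C^k$ if $s>k+1/2$. If $s>3/2$, then almost surely $F$ has no zero, by Bulinskaya's lemma [2, Proposition 6.11]. Indeed, $F$ is a $C^1$ planar process whose values have a bounded density.

### Bessel functions

**Lemma 2.** *Fix integers $j,k\ge0$ and $p\in\mathbb R$, and let $r$ be large. Then*
$$|J_l^{(j)}(r)|\lesssim r^{-1/4}(1+|l-r|)^{-1/4},\qquad |J_l^{(j)}(r)|\lesssim2^{-l}\ \text{ if }l\ge3r.\tag{2.2}$$
*For $1\le l\le r/2$,*
$$|\lambda J_l^{(j)}-\gamma_l^{(j)}|\lesssim l^2/r,\qquad (J_l^{(j)})^2+(J_{l+1}^{(j)})^2\asymp1/r.\tag{2.3}$$
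*For $0\le L\le r/4$,*
$$\sum_{l>L}l^p(J_l^{(j)})^2\asymp\frac1r\sum_{L<l\le r}l^p.\tag{2.4}$$
*With $e_{jk}=\cos\frac{(j-k)\pi}2$,*
$$r^{-p}\sum_{l\ge1}l^pJ_l^{(j)}J_l^{(k)}\to\frac{e_{jk}}{4\pi}\int_{\mathbb T}|\cos\phi|^p\sin^{j+k}\phi\,d\phi\qquad(p>-1),\tag{2.5}$$
$$\sum_{l\ge1}l^{-1}J_l^{(j)}J_l^{(k)}=e_{jk}\frac{\log r}{\pi r}+O(1/r).\tag{2.6}$$

*Proof.* We use $J_l^{(j)}(r)=\frac1{2\pi}\int_{\mathbb T}(i\sin\phi)^je^{i(r\sin\phi-l\phi)}d\phi$.

The bounds (2.2) are classical. For $j=0$ they follow from van der Corput's lemma, cutting the integral at $|\phi|=((1+|l-r|)/r)^{1/2}$, and from $|J_l(r)|\le(r/2)^l/l!$. For $j>0$ use $2J_l'=J_{l-1}-J_{l+1}$.

Let $\phi_l=\arccos(l/r)$ and $\omega_l=r\sin\phi_l-l\phi_l-\pi/4$. Stationary phase gives, uniformly for $0\le l\le2r/3$,
$$\lambda J_l^{(j)}(r)=(\sin\phi_l)^{j-1/2}\cos(\omega_l+j\pi/2)+O(1/r).$$
Here $\partial_l\omega_l=-\phi_l=-\pi/2+O(l/r)$ and $\phi_l\in[\pi/4,\pi/2]$. This gives (2.3), and (2.4) follows from (2.2) and (2.3). It also gives
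$$\lambda^2\big(J_l^{(j)}J_l^{(k)}+J_{l+1}^{(j)}J_{l+1}^{(k)}\big)=e_{jk}+O(l/r)\qquad(1\le l\le r/2),$$
which together with (2.2) yields (2.6).

For a polynomial $P$, Parseval's identity gives
$$\sum_{l\in\mathbb Z}P(l/r)J_l^{(j)}J_l^{(k)}\to\frac{e_{jk}}{2\pi}\int_{\mathbb T}P(\cos\phi)\sin^{j+k}\phi\,d\phi.$$
Since $\sum_l|J_l^{(j)}J_l^{(k)}|\le1$ and the terms $|l|\ge3r$ are negligible, this extends to continuous $P$ of polynomial growth. The modes $1\le l\le\epsilon r$ contribute $O(\epsilon^{p+1})$ to (2.5), so (2.5) follows. ∎

**Lemma 3.** *Let $j\ge0$ and $0\le k<s-1/2$, and put $\mathcal E=\lambda\partial_r^j\partial_\theta^ku-\partial_r^j\partial_\theta^kW$. There is $c>0$ such that $\operatorname{Var}\mathcal E\lesssim r^{-c}$ and $|\mathcal E|\lesssim_\omega r^{-c}$, uniformly for $r\ge1$ and $\theta\in\mathbb T$.*

*Proof.* Choose $\epsilon\in(0,1)$ with $p=2(k+\epsilon-s)<-1$. By (2.2) and (2.3), for some $c>0$,
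$$\sum_ll^p|\lambda J_l^{(j)}-\gamma_l^{(j)}|^2\lesssim\sum_{l\le r/2}l^p\min(1,l^4/r^2)+r^{p+1}\lesssim r^{-4c}.$$
The same bound holds for the $r$-derivatives of these differences. Hence on $[n,n+1]\times\mathbb T$,
$$\|\mathcal E(x)\|_{L^2}\lesssim n^{-2c},\qquad\|\mathcal E(x)-\mathcal E(x')\|_{L^2}\lesssim n^{-2c}|x-x'|^\epsilon.$$
By Kolmogorov's continuity estimate, $n^{2c}\sup|\mathcal E|$ has bounded moments of every order. Borel–Cantelli finishes the proof. ∎

## 3. Concentration given the low modes

In this section $s<5/2$. Let $R$ be large and $I=[R,R+1]$. On the ring $I\times\mathbb T$ we use coordinates $x=(r,R\theta)$, with $D=(\partial_1,\partial_2)=(\partial_r,R^{-1}\partial_\theta)$. Put
$$\alpha_k^2=\frac1R\sum_{l\le R}l^{-2s}(l/R)^{2k},\qquad\mu=\mu(R)=R\alpha_2/\alpha_1.$$
By (2.4), $\partial_1^j\partial_2^ku$ has standard deviation $\asymp\alpha_k$. The $\alpha_k$ decrease in $k$, and they satisfy $\alpha_1^2\le\alpha_0\alpha_2$ and $\alpha_2\asymp R^{-s}$. Also $R\mu(R)$ is comparable to the normalization in Theorem 1(a),(b).

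Let $\Delta=\det D^2u/(\alpha_0\alpha_2)$. Then $\Delta$, $D\Delta$ and $D^2u/\alpha_0$ have bounded moments of every order. By (G2) this remains true given $Du(x)=0$. By (G1) and (G3),
$$\mathbb E\sum_{Du(x)=0,\ r\in I}\Psi(x)\lesssim\mu\,\sup_x\mathbb E\big[|\Delta(x)|\Psi(x)\ \big|\ Du(x)=0\big].\tag{3.1}$$

Fix a $C^1$ function $\psi(r)$ supported in the interior of $I$, with $0\le\psi\le1$ and $|\psi'|\lesssim1$. Let
$$Z=Z(u)=\sum_{Du(x)=0}\psi(r).$$

**Lemma 4.** *Suppose that all first and second derivatives of $w=u^S$ have standard deviation at most $\sigma\alpha_2$ on the ring. Then*
$$\mathbb E\big|Z-\mathbb E[Z\mid\mathcal F_{S^c}]\big|\lesssim\mu\sqrt\sigma.$$

*Proof.* By (3.1) we may assume $\sigma\le1$. Let $w'$ be a copy of $w$ independent of $u$, and put
$$u_t=u^{S^c}+w\cos t+w'\sin t.$$
Then $u_t$ has the law of $u$. Its $t$-derivative $\dot u_t$ is independent of $u_t$ and has the law of $w$.

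Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $0<\epsilon\le1$ set $Z^\epsilon(u)=\sum_{Du=0}\psi\,\chi(\Delta/\epsilon)$. By (3.1), $\mathbb E|Z-Z^\epsilon|\lesssim\mu\epsilon$.

The function $t\mapsto Z^\epsilon(u_t)$ is $C^1$. Indeed, at any time there are finitely many zeros in $\operatorname{supp}\psi$ with $|\Delta|\ge\epsilon$. They continue smoothly with velocity $-(D^2u_t)^{-1}D\dot u_t$, and by compactness no other zero contributes at nearby times.

The $t$-derivative of each summand, multiplied by $|\Delta|$, is bounded by a constant times
$$\frac1\epsilon\,\frac{|D^2u_t|}{\alpha_0}\left((1+|D\Delta|)\frac{|D\dot u_t|}{\alpha_2}+|\Delta|\frac{|D^2\dot u_t|}{\alpha_2}\right).$$
So (3.1) gives $\mathbb E|\frac d{dt}Z^\epsilon(u_t)|\lesssim\mu\sigma/\epsilon$. By Jensen's inequality,
$$\mathbb E\big|Z-\mathbb E[Z\mid\mathcal F_{S^c}]\big|\le\mathbb E|Z(u_0)-Z(u_{\pi/2})|\lesssim\mu(\epsilon+\sigma/\epsilon).$$
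Take $\epsilon=\sqrt\sigma$. ∎

**Lemma 5.** *Let $S^c$ be finite and contain $1$ and $2$, and let $B\subset S^c$. Suppose that on the ring $\partial_1u^S$ and $\partial_2u^S$ have standard deviations at least $a>0$ and $b>0$ respectively. Suppose also that*
$$l^{-s}|J_l^{(j)}(r)|\max\Big(\frac1a,\frac l{Rb},\frac{l^2}{R^2\alpha_2}\Big)\le\varepsilon\qquad(l\in B,\ r\in I,\ j\le3).$$
*Put $\Lambda=\log(2+\alpha_0/a)$ if $s>1/2$, and $\Lambda=\alpha_0/a$ otherwise. Then*
$$\mathbb E\big|\mathbb E[Z\mid\mathcal F_{S^c}]-\mathbb E[Z\mid\mathcal F_{S^c\setminus B}]\big|^2\lesssim\mu^2\varepsilon^2\Lambda\,\alpha_1/b.$$

*Proof.* **Step 1: the conditional intensity.** Write $v=u^{S^c}$ and $w=u^S$. For a symmetric matrix $H$ put
$$\hat H=\big(H_{11}/\alpha_0,\ H_{12}/\sqrt{\alpha_0\alpha_2},\ H_{22}/\alpha_2\big).$$
Let $d_i$ be the standard deviation of $\partial_iw$. Gaussian regression gives $D^2w=\Xi+\sum_i\Gamma_i\,\partial_iw/d_i$, where $\Xi$ is independent of $Dw(x)$ and $\mathbb E|\hat\Xi|^2+|\hat\Gamma_i|^2\lesssim1$. By (G3),
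$$\mathbb E[Z\mid\mathcal F_{S^c}]=R\iint\psi\,\Phi_r(Dv,D^2v)\,dr\,d\theta,$$
$$\Phi_r(q,H)=p_{Dw(x)}(q)\,\mathbb E\Big|\det\Big(H+\Xi-\sum_i\Gamma_iq_i/d_i\Big)\Big|.$$

Regard $\Phi_r$ as a function of the five variables $(q_1/a,q_2/b,\hat H)$. Absorbing powers of $q_i/d_i$ into the Gaussian factor, its gradient at $(Dv(x),D^2v(x))$ is $O(\alpha_0\alpha_2G(x))$, where
$$G(x)=p_{\sqrt2Dw(x)}(Dv(x))\,\big(1+|\widehat{D^2v}(x)|\big)^2.$$
To justify differentiation, replace $|t|$ by $\sqrt{t^2+\iota^2}$ and let $\iota\to0$ at the end.

**Step 2: the Poincaré and Bessel inequalities.** The derivative of each of the five variables with respect to $\xi_l$ or $\eta_l$, for $l\in B$, has the form $h_l(r)\cos l\theta$ or $h_l(r)\sin l\theta$. Here $\|h_l\|_{C^1(I)}\lesssim\varepsilon$, because $a\lesssim\alpha_0$ and $b\lesssim\sqrt{\alpha_0\alpha_2}$.

For any bounded $g$ we have
$$\sum_{l\in B}\Big|\iint g\,h_l\,e^{\pm il\theta}dr\,d\theta\Big|^2\lesssim\varepsilon^2\int_{\mathbb T}\Big(\int_I|g|\,dr\Big)^2d\theta.$$
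To see this, put $\tilde g(r,\theta)=\int_r^{R+1}g$, write $\int_Igh_l=h_l(R)\tilde g(R,\theta)+\int_Ih_l'\tilde g$, and apply Bessel's inequality to each $\tilde g(r,\cdot)$.

The Gaussian Poincaré inequality in the coefficients of $B$ now bounds the left side of the lemma by a constant times
$$R^2\varepsilon^2\alpha_0^2\alpha_2^2\int_I\int_I\mathbb E[G(x)G(x')]\,dr\,dr',\tag{3.2}$$
where $x$ and $x'$ lie on the same ray, at radii $r$ and $r'$.

**Step 3: two points on a ray.** Let $w'$ be an independent copy of $w$, and put
$$Y=\big(Dv(x)+\sqrt2Dw(x),\ \partial_1v(x')+\sqrt2\partial_1w'(x')\big)\in\mathbb R^3.$$
Bound the density of $\sqrt2\partial_2w(x')$ by $1/b$. Both parts of (G2) then give $\mathbb E[G(x)G(x')]\lesssim p_Y(0)/b$.

By (G1), $Y_2$ is independent of $(Y_1,Y_3)$. Moreover $\operatorname{Var}Y_2\gtrsim\alpha_1^2$ and $\det\operatorname{Cov}(Y_1,Y_3)\gtrsim\alpha_0^2a^2$.

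If $s>1/2$, keeping only the modes $1$ and $2$ also gives
$$\det\operatorname{Cov}(Y_1,Y_3)\gtrsim\big(J_1'(r)J_2'(r')-J_1'(r')J_2'(r)\big)^2\gtrsim R^{-2}|r-r'|^2\asymp\alpha_0^4|r-r'|^2.$$
Indeed, the bracket vanishes at $r'=r$, and by (2.3) its $r'$-derivative is $\frac2{\pi R}(\cos(r-r')+O(1/R))$.

In both cases the integral in (3.2) is $O(\Lambda/(\alpha_0^2\alpha_1b))$. This proves the lemma. ∎

**Proposition 6.** *There is $c>0$ such that, for large $R$ and $2\le L\le\sqrt R$,*
$$\mathbb E\Big|N(R)-\int_{\sqrt R}^R\int_{\mathbb T}K_L\,d\theta\,dr\Big|\lesssim R\mu(R)L^{-c}.$$

*Proof.* Put $\nu=\min(1,5/2-s)$. For $4\le L\le R/4$, apply Lemma 5 with $B=(L/2,L]$ and $S=(L,\infty)$. By (2.4) we may take
$$a^2\asymp R^{-1}\sum_{L<l\le R}l^{-2s}\gtrsim\frac{L^{1-2s}}R,\qquad b^2\asymp R^{-3}\sum_{L<l\le R}l^{2-2s}\gtrsim\frac{L^{3-2s}}{R^3}.$$
Then $\varepsilon^2\lesssim1/L$ by (2.2), while $\Lambda\lesssim\log L$ and $\alpha_1/b\lesssim L^{1-\nu}\log L$. Hence
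$$\mathbb E\big|\mathbb E[Z\mid\mathcal F_L]-\mathbb E[Z\mid\mathcal F_{L/2}]\big|^2\lesssim\mu^2L^{-\nu}\log^2L.$$

Next let $L_*$ be the largest power of two not exceeding $R/4$. Put $\delta=R^{-\nu/5}$ and
$$S=(L_*,L_*+\delta R]\cup[R-\delta R,R+\delta R]\cup[4R,\infty),\qquad B=(L_*,\infty)\setminus S.$$
By (2.3) we may take $a=b\asymp\alpha_2\sqrt\delta$. By (2.2), $\varepsilon^2\lesssim R^{-1}\delta^{-3/2}$. Also $\Lambda\lesssim\delta^{-1/2}\log R$ and $\alpha_1/b\lesssim\delta^{-1/2}R^{1-\nu}\log R$. So Lemma 5 gives
$$\mathbb E\big|\mathbb E[Z\mid\mathcal F_{S^c}]-\mathbb E[Z\mid\mathcal F_{L_*}]\big|^2\lesssim\mu^2R^{-\nu/2}\log^2R.$$
By (2.2), Lemma 4 applies to this $S$ with $\sigma\lesssim\delta^{1/4}$. Adding these estimates gives
$$\mathbb E\big|Z-\mathbb E[Z\mid\mathcal F_L]\big|\lesssim\mu L^{-\nu/40}\qquad(2\le L\le R/4).$$

Finally, sum this over a partition of unity $\psi_0(r-n/2)$, using the rings contained in $4\sqrt R\le r\le R$, and note that $\mu(n/2)\lesssim\mu(R)$. The critical points not fully counted have $r\le4\sqrt R+1$ or $R-1\le r\le R$. By (3.1) their expected number is $O(\sqrt R\,\mu(R))$. ∎

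## 4. The local time

Let $3/2<s\le5/2$ and identify $\mathbb C$ with $\mathbb R^2$. In this section put $a=L^{1/2-s}$ and $b=L^{3/2-s}$. The vectors $F^{>L}(\theta)$ and $(F^{>L})'(\theta)$ are independent. Their covariances do not depend on $\theta$ and are comparable to $a^2I$ and $b^2I$.

For a unit vector $e$, let $p_e$ be the density of $\langle e,(F^{>L})'(\theta)\rangle$. Define
$$\Phi_{L,y}(z,z')=\mathbb E\,p_e(y-\langle e,z'\rangle),\qquad e=\frac{z+F^{>L}(\theta)}{|z+F^{>L}(\theta)|}.$$
Since $|F|'=\langle F/|F|,F'\rangle$, the conditional density of $|F|'(\theta)$ at $y$, given $\mathcal F_L$, is $\Phi_{L,y}(F_L(\theta),F_L'(\theta))$. This density is bounded and continuous in $y$. Therefore, for every $y$,
$$M_L(y)=\int_{\mathbb T}\Phi_{L,y}(F_L,F_L')\,d\theta\qquad(L=0,2,4,8,\dots)$$
is a nonnegative martingale, with mean $M_0(y)\lesssim1$. Write $M_L=M_L(0)$.

We will use the following lower bound, for $A\ge1$:
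$$|z|\ge1/A,\quad|z'|\le A,\quad|\langle z,z'\rangle|\le Ab\quad\Longrightarrow\quad\Phi_{L,0}(z,z')\ge c_A/b.\tag{4.1}$$
Indeed, $|F^{>L}(\theta)|\le a$ with probability bounded below. On that event $|e-z/|z||\le2Aa$, so $|\langle e,z'\rangle|\le3A^2b$.

**Proposition 7.** *If $3/2<s<5/2$, the local time $\ell$ exists, and $M_L\to\ell$ almost surely and in $L^2$. Moreover $\ell>0$ almost surely, and $\ell$ is unbounded.*

*Proof.* **Existence.** We have $p_e^2+b^2(p_e')^2\lesssim p_e/b$. For the $z'$-derivative of $\Phi_{L,y}$, differentiate $p_e$. For the $z$-derivative, differentiate the Gaussian density of $z+F^{>L}(\theta)$. Cauchy–Schwarz then gives
$$a^2|\nabla_z\Phi_{L,y}|^2+b^2|\nabla_{z'}\Phi_{L,y}|^2\lesssim\Phi_{L,y}/b.$$
By Bessel's inequality, the squared gradient of $M_L(y)$ in the coefficients with $L/2<l\le L$ is at most a constant times
$$\int_{\mathbb T}\big(L^{-2s}|\nabla_z\Phi_{L,y}|^2+L^{2-2s}|\nabla_{z'}\Phi_{L,y}|^2\big)d\theta\lesssim L^{s-5/2}M_L(y).$$
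Apply the Gaussian Poincaré inequality and sum the martingale increments. This gives
$$\operatorname{Var}(M_{L'}(y)\mid\mathcal F_L)\lesssim L^{s-5/2}M_L(y)\qquad(L'>L).\tag{4.2}$$

So $M_L(y)$ converges almost surely for each $y$, and in $L^2$ uniformly in $y$. The limit $M_\infty(y)$ is $L^2$-continuous in $y$, and (4.2) also holds for $L'=\infty$. Now let $L\to\infty$ in the identity
$$\mathbb E\big[\operatorname{Leb}\{-\epsilon<|F|'<\epsilon\}\ \big|\ \mathcal F_L\big]=\int_{-\epsilon}^\epsilon M_L(y)\,dy.$$
Dividing by $2\epsilon$ and letting $\epsilon\to0$ shows that $\ell$ exists and equals $M_\infty(0)$.

**Positivity.** Put $Y_L=L^{5/2-s}M_L$. The function $\langle F_L,F_L'\rangle$ vanishes at a maximum of $|F_L|$, and by (G5) its derivative is $\lesssim_\omega Lb\sqrt{\log L}$ in absolute value. Since $F$ has no zero, for large $L$ we can apply (4.1) on an interval of length $1/(L\sqrt{\log L})$, with a random $A$ that does not depend on $L$. Thus
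$$Y_L\gtrsim_\omega(\log L)^{-1/2}.$$

By (4.2) and the Paley–Zygmund inequality,
$$\mathbb P(M_{L'}\ge M_L/2\mid\mathcal F_L)\gtrsim\min(1,Y_L)\qquad(L<L'\le\infty).\tag{4.3}$$
Take $L_k=2^{k^2}$, so that $Y_{L_k}\gtrsim_\omega1/k$. By the conditional Borel–Cantelli lemma, almost surely $M_{L_{k+1}}\ge M_{L_k}/2$ for infinitely many $k$. Along these $k$,
$$Y_{L_{k+1}}\ge2^{(2k+1)(5/2-s)-1}Y_{L_k}\to\infty.$$
Now (4.3) with $L'=\infty$ gives $\limsup_L\mathbb P(\ell>0\mid\mathcal F_L)>0$ almost surely. Lévy's zero–one law gives $\ell>0$ almost surely.

**Unboundedness.** The variable $M_L=\mathbb E[\ell\mid\mathcal F_L]$ is a continuous function of finitely many coefficients. When they all vanish it is $\asymp1/b$, which tends to infinity with $L$. ∎

## 5. Proof of Theorem 1(a) and (b)

We first evaluate $K_L$. Fix $A>0$, and let $L=0$ or $2\le L\le(\log r)^A$. In the computation of $K_L$, laws are conditional on $\mathcal F_L$ unless stated otherwise. Error terms hold almost surely as $r\to\infty$, uniformly in $\theta$ and $L$.

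By (2.3) and $|\xi_l|+|\eta_l|\lesssim_\omega l$, every derivative $\partial$ of order at most two satisfies
$$\lambda\,\partial u^{\le L}=\partial W^{\le L}+O(r^{-1/2})=O((\log r)^C).\tag{5.1}$$
This controls the conditional means. Conditioning changes the covariances of the $\lambda\partial u$ by $O((\log r)^C)$.

**The case $s<1/2$.** We have $K_L=r\,\mathcal K(X)$, where
$$X=r^s(u_r,\ u_\theta/r,\ u_{rr},\ u_{\theta\theta}/r^2,\ u_{r\theta}/r).$$
By (5.1) and (2.5), the mean of $X$ tends to zero and its covariance has a deterministic limit, nondegenerate in the first two components. So $K_L/r$ tends to a constant. Taking $L=0$ and comparing with (1.1) identifies the constant:
$$K_L/r\to\kappa(s)/\pi.\tag{5.2}$$

**The case $1/2\le s<5/2$.** Let $\sigma_k(r)$ be the unconditional standard deviation of $\partial_\theta^ku$. Lemma 2 gives
$$\sigma_2^2\sim\frac{\Gamma(\frac52-s)}{2\sqrt\pi\,\Gamma(3-s)}r^{4-2s},\qquad\frac{\sigma_2}{\sigma_1}\sim\begin{cases}r\sqrt{\frac{3-2s}{4-2s}}&s<3/2,\\ r/\sqrt{\log r}&s=3/2.\end{cases}\tag{5.3}$$
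Put $\tilde\lambda=\lambda$ if $s>1/2$, and $\tilde\lambda=\sqrt{\pi r/\log r}$ if $s=1/2$. Then $K_L=(\sigma_2/\sigma_1)\mathcal K(X)$, where
$$X=\Big(\tilde\lambda u_r,\ \frac{u_\theta}{\sigma_1},\ \tilde\lambda u_{rr},\ \frac{u_{\theta\theta}}{\sigma_2},\ \sqrt{\tilde\lambda/\sigma_2}\,u_{r\theta}\Big).$$

The means of $X_4$ and $X_5$ are $O(r^{-c})$, and $\operatorname{Var}X_4=1+O(r^{-c})$. By (2.4), the variance of $X_5$ and the covariances of $X_4$ with $X_1$ and $X_3$ are $O(\tilde\lambda\sigma_1^2/\sigma_2)$. This is $O(r^{-c})$ for $s>1/2$, and $o(1)$ for $s=1/2$.

If $s\le3/2$, the mean and variance of $X_2$ tend to $0$ and $1$. For $s<3/2$ this follows from (5.1). For $s=3/2$ we have $\lambda^2\sigma_1^2\asymp\log r$. The low modes contribute only $O(\log\log r)$ to this variance, and $|W_\theta^{\le L}|\lesssim_\omega(\log\log r)^{3/2}$ by (G5).

If $s=1/2$, the same argument and (2.6) apply to $(X_1,X_3)$. Thus $X$ tends in law to four independent standard normals followed by $0$, and $\mathcal K(X)\to\pi^{-2}$.

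If $s>1/2$, compare $X$ with $(W_r,X_2,W_{rr},\mathcal Z,0)$, where $\mathcal Z$ is an independent standard normal. By Lemma 3, (5.1) and (G1), the means and covariances differ by $O(r^{-c})$. By (2.4) and (5.1), (G4) applies with $T$ a power of $\log r$. Hence
$$K_L=\sqrt{\frac2\pi}\,\frac{\sigma_2}{\sigma_1}\big(k_L\,p_{X_2}(0)+o(1)\big),\qquad k_L=p_{W_r}(0)\,\mathbb E\big[|W_{rr}|\ \big|\ W_r=0\big].\tag{5.4}$$

By (2.1), $W_r(\cdot,\theta)$ has exactly one zero $r_*$ modulo $\pi$. By Rice's formula, $k_L(\cdot,\theta)$ is the conditional density of $r_*$, so it integrates to $1$ over each period. We conclude that
$$\int_r^{r+\pi}\!\!\int_{\mathbb T}K_L\sim\frac{2\sigma_2(r)}{\sigma_1(r)}\qquad(1/2\le s\le3/2).\tag{5.5}$$

If $s>3/2$, then $\lambda\sigma_1\asymp1$, and Lemma 3 and (5.1) give
$$p_{X_2}(0)=\lambda\sigma_1\big(p_{W_\theta}(0)+O(r^{-c})\big).$$
Moreover $W_\theta(r,\theta)=\langle e^{i(r-\pi/4)},F'(\theta)\rangle$ and $F/|F|=\pm e^{i(r_*-\pi/4)}$. So the integral of $k_L\,p_{W_\theta}(0)$ over a period is $\Phi_{L,0}(F_L,F_L')$. Therefore (5.4) gives
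$$\int_r^{r+\pi}\!\!\int_{\mathbb T}K_L=\sqrt r\,\sigma_2(r)\,(M_L+o(1))\qquad(3/2<s<5/2).\tag{5.6}$$

**Conclusion.** Take $L=L(R)\asymp(\log R)^{2/c}$, with $c$ from Proposition 6. By (5.2), (5.3), (5.5), (5.6) and Proposition 7, the integral $\int_{\sqrt R}^R\int_{\mathbb T}K_L$ almost surely has the asymptotics claimed for $N(R)$. In particular, for $1/2\le s<3/2$ the constant is $\pi^{-1}\sqrt{(3-2s)/(4-2s)}=\kappa(s)$.

By Proposition 6, the normalized difference between this integral and $N(R)$ has $L^1$ norm $O((\log R)^{-2})$. This is summable along $R=q^n$ for each rational $q>1$, so the claimed limits hold almost surely along all these sequences. Since $N$ is nondecreasing and the normalizations are regularly varying, letting $q\downarrow1$ gives almost sure convergence as $R\to\infty$.

The case $L=0$, together with $M_0=\mathbb E\ell$, shows that the means converge to the mean of the limit. Scheffé's lemma gives convergence in $L^1$. ∎

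## 6. Proof of Theorem 1(c)

From now on $D=(\partial_r,\partial_\theta)$. Let $s>5/2$. Then $W\in C^2$, and by (G3) its critical points are almost surely nondegenerate.

By (2.1), $W_r(\cdot,\theta)$ has one zero modulo $\pi$, and at that zero $W_\theta=\pm|F|'$. So $W$ has exactly $\mathcal N$ critical points in each strip $[r,r+\pi)\times\mathbb T$, and $\mathbb E\mathcal N<\infty$.

By Lemma 3, the field $\lambda Du-DW$ and its first derivatives tend to zero uniformly as $r\to\infty$. Since $DW$ is periodic with nondegenerate zeros, for large $r$ there is exactly one zero of $Du$ near each zero of $DW$, and there are no others. Hence $N(R)=\mathcal NR/\pi+O(1)$ almost surely.

The functional $\mathcal K$ is unchanged when $X$ is multiplied by $\lambda$. So Lemma 3 and (G4) give
$$K_0=\mathcal K(W_r,W_\theta,W_{rr},W_{\theta\theta},W_{r\theta})+o(1).$$
By (G3), the main term integrates to $\mathbb E\mathcal N$ over each strip. Thus $\mathbb EN(R)/R\to\mathbb E\mathcal N/\pi$, and Scheffé's lemma gives convergence in $L^1$.

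Finally, for each $l$, with positive probability $F$ is uniformly within $1/4$ of $i^l\cos l\theta$. Then $\mathcal N\ge2l$. So $\mathcal N$ is not constant. ∎

## 7. Proof of Theorem 1(d)

Let $s=5/2$. Seen from a critical point, the second derivative of $|F_{2^j}|$ behaves like a random walk in $j$. Near each return to zero, $|F_{2^j}|$ has a chance of being almost flat, which makes $M_{2^j}$ large. Restricting to $\sup_LM_L\le A$ therefore kills the walk near zero, and this removes the factor $\sqrt{\log R}$. We begin with the estimate for the killed walk.

**Lemma 8.** *Let $(S_j,m_j)_{j\ge j_0}$ be adapted to a filtration $(\mathcal G_j)$, with $j_0\geq1$, $m_j\ge0$, $\mathbb E(|S_{j_0}|+m_{j_0})\le C_0$ and*
$$S_{j+1}=S_j+\Delta_j,\qquad m_{j+1}\le\tfrac34m_j+\zeta_j.$$
*Assume that:*

- *$(\Delta_j,\zeta_j)$ is $\mathcal G_{j+1}$-measurable and independent of $\mathcal G_j$;*
- *$\Delta_j$ is centered Gaussian with variance in $[1/C_0,C_0]$;*
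- *$\zeta_j\ge0$ and $\mathbb E\zeta_j^2\le C_0$;*
- *$\mathbb P(|\Delta_j|+\zeta_j\le\delta)\ge p(\delta)>0$ for every $\delta>0$.*

*Fix $\epsilon>0$ and let $\tau=\min\{j\ge j_0:|S_j|+m_j\le\epsilon\}$. Then for $n\ge2j_0$,*
$$\mathbb E[|S_n|;\tau>n]\le C,\qquad\mathbb P(\tau>n)\le C/\sqrt n,$$
*where $C$ depends only on $C_0$, $p(\cdot)$ and $\epsilon$.*

*Proof.* Choose $\vartheta>0$ with $\frac34\mathbb Ee^{\vartheta|\Delta_j|}\le\frac78$ for all $j$, and put $h_j=e^{-\vartheta|S_j|}$. For a process $X$ write
$$\Sigma[X]=\sum_{j_0\le j<n}\mathbb E[X_j;\tau>j].$$
Since $\mathbb E|x+\Delta_j|-|x|\lesssim e^{-\vartheta|x|}$,
$$\mathbb E|S_{n\wedge\tau}|\lesssim1+\Sigma[h].\tag{7.1}$$
We bound $\Sigma[h]$ by splitting into three regions, with $K$ large.

*The region $m_j>K$.* We have $\mathbb E[h_{j+1}m_{j+1}\mid\mathcal G_j]\le h_j(\frac78m_j+C)$. Summing gives $\Sigma[hm]\lesssim1+\Sigma[h]$. Hence
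$$\Sigma[h1_{m>K}]\lesssim K^{-1}(1+\Sigma[h]).$$

*The region $|S_j|>K$.* The convex function
$$g(x)=\int_{|y|>K}e^{-\vartheta|y|}(|x-y|-|y|)\,dy$$
satisfies $0\le g(x)\lesssim e^{-\vartheta K}|x|$ and $\mathbb Eg(x+\Delta_j)-g(x)\gtrsim e^{-\vartheta|x|}1_{|x|>K}$. So by (7.1),
$$\Sigma[h1_{|S|>K}]\lesssim\mathbb Eg(S_{n\wedge\tau})\lesssim e^{-\vartheta K}(1+\Sigma[h]).$$

*The region $|S_j|,m_j\le K$.* Here the conditional probability that $|S_{j+1}|\le\epsilon/3$ is bounded below. It remains bounded below if we also require $\zeta_j\le K'$, for $K'$ large. Choose $k$ with $(3/4)^k(K+K')\le\epsilon/3$, and require $|\Delta_i|+\zeta_i\le\epsilon/(3k)$ in the next $k$ steps. This shows that
$$\mathbb P(\tau\le j+k+1\mid\mathcal G_j)\ge p_K>0$$
in this region. Its contribution to $\Sigma[h]$ is therefore at most
$$p_K^{-1}\sum_j\mathbb P(j<\tau\le j+k+1)\le(k+1)/p_K.$$

For $K$ large, the three bounds give $\Sigma[h]\lesssim1$. By (7.1), $\mathbb E|S_{n\wedge\tau}|\lesssim1$, which proves the first claim.

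Burkholder's weak-type inequality [10] says that the square function of a martingale $f$ exceeds $t$ with probability at most $3\sup_j\mathbb E|f_j|/t$. By Chebyshev's inequality, $\sum_{j_0\le j<n}\Delta_j^2\ge cn$ outside an event of probability $O(1/n)$. Applying Burkholder's inequality to $S_{j\wedge\tau}$ with $t\asymp\sqrt n$ proves the second claim. ∎

**Step 1: the events $\Omega_A$.** Fix a small $\beta\in(0,1)$. For $A\ge1$ let $\Omega_A$ be the rotation-invariant event on which:

1. $\sup_LM_L\le A$, and $\xi_l^2+\eta_l^2\le A^2$ for $l=1,2$;
2. $1/A\le|F|\le A$ and $|F'|\le A$ on $\mathbb T$;
3. $\|F^{>L}\|_\infty\le AL^{-3/2}$, $\|(F^{>L})'\|_\infty\le AL^{-1/2}$ and $\|F_L''\|_\infty\le AL^{1/2}$ for all $L\ge2$;
4. $|\lambda\partial_r^j\partial_\theta^ku-\partial_r^j\partial_\theta^kW|\le Ar^{-\beta}$ for $r\ge1$, $j\le2$, $k\le1$.

Since $M_L$ is a nonnegative martingale, (G5) and Lemma 3 show that $\mathbb P(\Omega_A)\to1$.

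Fix $A$; constants may now depend on it. Choose $T\ge1$ with $2Tc_{5A}>A$, where $c_{5A}$ comes from (4.1), and put $\epsilon=T^{-2}$. Fix $x=(r,0)$ with $r$ large, and put $n=\lfloor\frac\beta2\log_2r\rfloor$.

**Step 2: the walk.** Write $w_j(\theta)=W^{(2,2^j]}(r,\theta)$. For $y\in\mathbb R$ define
$$S_j=y+w_j''(0)=y-\sum_{2<l\le2^j}l^{-1/2}\gamma_l\xi_l,$$
$$U_j=2^jW_\theta^{>2^j}(x)=2^j\sum_{l>2^j}l^{-3/2}\gamma_l\eta_l,$$
$$V_j(t)=2^{-j}w_j'''(2^{-j}t),\qquad m_j=\|V_j\|+30|U_j|.$$
Here $\|\cdot\|$ is the supremum norm on $[-T,T]$. Let $\mathcal G_j$ be generated by $U_j$ and the coefficients with $2<l\le2^j$. These $\sigma$-fields increase with $j$. We check the hypotheses of Lemma 8 for a large fixed $j_0$, uniformly in $r$ and for bounded $y$.

Since $\gamma_l^2+\gamma_{l+1}^2=1$, we have $\operatorname{Var}\Delta_j\to\frac12\log2$ and $\operatorname{Var}U_j\to\frac14$, uniformly in $r$. Also
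$$V_{j+1}(t)=\tfrac12V_j(t/2)+H_j(t),$$
where $H_j$ involves only the modes in $(2^j,2^{j+1}]$. The function $H_j$ and each of its derivatives have pointwise variance at most $4^{-j-1}\sum_{l\le2^{j+1}}l\le1$.

Regress $U_{j+1}$ and $H_j$ on $U_j$, and call the residuals $\tilde U_j$ and $\tilde H_j$. For large $j$, the first regression coefficient is $\operatorname{Var}U_{j+1}/(2\operatorname{Var}U_j)\le3/5$, and the second is at most $3$ in absolute value. Hence
$$m_{j+1}\le\tfrac12\|V_j\|+21|U_j|+\zeta_j\le\tfrac34m_j+\zeta_j,\qquad\zeta_j=\|\tilde H_j\|+30|\tilde U_j|.$$

The centered Gaussian vector $(\Delta_j,\tilde U_j,\tilde H_j)$ is $\mathcal G_{j+1}$-measurable and independent of $\mathcal G_j$. By the Sobolev inequality it has bounded second moment in $\mathbb R^2\times C^1[-T,T]$. So with probability at least $1/2$ it lies in one fixed compact subset of $\mathbb R^2\times C[-T,T]$. Cover this set by finitely many balls of a given small radius. By Anderson's inequality, the ball of that radius centered at $0$ is at least as likely as each of them. This gives the last hypothesis of Lemma 8.

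Denote the resulting stopping time by $\tau_y$.

**Step 3: survival of the walk.** We claim that there is a finite set $\mathcal Y$, depending only on $A$, such that for $j_0$ and $r$ large,
$$\Omega_A\cap\{Du(x)=0\}\subset\bigcup_{y\in\mathcal Y}\{\tau_y>n\}.\tag{7.2}$$

On the event on the left, $|DW(x)|\lesssim r^{-\beta}$. By (2.1), $1/(2A)\le|W(x)|\le A$. Hence
$$y_*=W_{\theta\theta}^{\le2}(x)+W_{r\theta}(x)^2/W(x)$$
lies in a fixed bounded interval. Let $\mathcal Y$ be a finite $\epsilon$-net of that interval, and choose $y\in\mathcal Y$ with $|y-y_*|\le\epsilon$.

Suppose that $\tau_y=j\le n$, and put $L=2^j\le r^{\beta/2}$. Write $e^{-i(r-\pi/4)}F_L=P+iQ$, so that $P=W^{\le L}(r,\cdot)$ and $Q=W_r^{\le L}(r,\cdot)$. At $\theta=t/L$ with $|t|\le T$, Taylor's formula and the definition of $\Omega_A$ give
$$P=W(x)+o(1),\qquad Q'=W_{r\theta}(x)+o(1),\qquad LQ=tW_{r\theta}(x)+o(1),$$
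$$LP'=-U_j+t\big(W_{\theta\theta}^{\le2}(x)+S_j-y\big)+\mathcal R+o(1),\qquad|\mathcal R|\le T^2\|V_j\|.$$
Each $o(1)$ here is $O(L^{-1/2})$, with a constant depending only on $A$ and $T$. Therefore
$$L\langle F_L,F_L'\rangle=L(PP'+QQ')=W(x)\big[-U_j+t(S_j+y_*-y)+\mathcal R\big]+o(1).$$

Since $|S_j|+m_j\le\epsilon=T^{-2}$, the bracket is at most $4$ in absolute value. So if $j_0$ is large, (4.1) applies throughout $|\theta|\le T/L$, with constant $5A$ and $b=1/L$. It gives $M_L\ge2Tc_{5A}>A$, which is impossible on $\Omega_A$. This proves (7.2).

**Step 4: the first moment.** On $\Omega_A$ we have $\lambda^2|\det D^2u|\lesssim1+|\lambda u_{\theta\theta}^{>2}|$. By (2.3), the density of $\lambda Du^{\le2}(x)$ is bounded uniformly in $r$. The times $\tau_y$ depend only on the modes $l>2$. Thus (7.2) and (G2) give
$$p_{Du(x)}(0)\,\mathbb E\big[|\det D^2u(x)|1_{\Omega_A}\ \big|\ Du(x)=0\big]\lesssim\sum_{y\in\mathcal Y}\mathbb E\big[1+|\lambda u_{\theta\theta}^{>2}(x)|;\ \tau_y>n\big].\tag{7.3}$$

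Write
$$\lambda u_{\theta\theta}^{>2}(x)=(S_n-y)+\mathcal E+\lambda u_{\theta\theta}^{>2^n}(x).$$
By (2.3), $\mathbb E\mathcal E^2\lesssim\sum_{l\le2^n}l^3/r^2\lesssim1$. The last term depends only on the $\xi_l$ with $l>2^n$, so it is independent of $\mathcal G_n$. By (2.4) its standard deviation is $O(\sqrt{\log r})=O(\sqrt n)$.

By Lemma 8, the right side of (7.3) is therefore at most a constant times
$$\sum_{y\in\mathcal Y}\Big(1+\mathbb E[|S_n|;\tau_y>n]+\sqrt n\,\mathbb P(\tau_y>n)\Big)\lesssim1.$$
Rotation invariance and (G3) now give $\mathbb E[N(R);\Omega_A]\le C_AR$.

Markov's inequality shows that $N(R)/R$ is tight. Then (1.1) gives $N(R)/\mathbb EN(R)\to0$ in probability. Fatou's lemma gives $\liminf N(R)/R<\infty$ almost surely.

**Step 5: the lower bound.** Since $F(\theta+\pi)=\overline{F(\theta)}$, the nonvanishing function $F$ has winding number zero. So $F=|F|e^{i\varphi}$ with $\varphi$ continuous on $\mathbb T$, and $W=|F|\cos(r-\pi/4-\varphi)$.

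The annuli $|r-\pi/4-\varphi(\theta)-k\pi|\le\pi/2$ have disjoint interiors. By Lemma 3, $|u|=o(k^{-1/2})$ on the boundary of the $k$-th annulus, while $|u|\gtrsim_\omega k^{-1/2}$ on its central curve. So for large $k$ each annulus contains an interior extremum of $u$. Hence $\liminf N(R)/R\ge1/\pi$ almost surely. ∎
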